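# Uniformly Optimal Allocation for Estimating Variance Components in Crossed and Nested Classifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Studies of variance components usually place the same number of observations in every cell of a crossed or nested layout. With more than one factor, this practice has been justified only for a particular unweighted estimator, and it has not been known whether an unbalanced design with an efficient analysis can do better. We answer this question for normal random and mixed models with any number of factors. Let $n$ be the average number of observations per cell, $\gamma$ the cell-level variance component and $\sigma^2$ the error variance. If $(n-1)\gamma\ge\sigma^2$, the balanced design with its analysis of variance estimator has the smallest covariance matrix for the non-error components, among all allocations and all unbiased estimators. The comparison is in the Loewner order, holds in finite samples and allows empty cells. The threshold is sharp when fractional allocations are admitted. Below it, we construct designs for large crossed layouts whose asymptotic variances are within 3.1% of a lower bound valid for every design. We also give conditions under which orthogonal arrays are D-optimal, and we treat multivariate outcomes.

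## 1. Introduction

Variance components are the main target of gauge studies, interlaboratory trials and mating experiments, and of pilot studies for cluster randomized trials. The investigator fixes the numbers of levels of several crossed or nested factors and divides a given number of observations among the resulting cells. Equal replication is the customary choice. With balanced normal data, the analysis of variance (ANOVA) estimator has minimum variance among unbiased estimators (Graybill and Wortham 1956). That result compares estimators within one design and leaves open whether the design itself is best.

For the one-way classification, the design problem is well understood. Hammersley (1949) and Anderson and Crump (1967) found that about $1+\sigma^2/\gamma$ observations per class are best for ANOVA estimation of the between-class variance $\gamma$. Giovagnoli and Sebastiani (1989) studied likelihood-based criteria, and Mukerjee (1990) developed an approximate theory of balanced designs for minimum norm quadratic unbiased estimation (MINQUE). In this model different cells are independent.

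For several factors, the closest result is that of Mukerjee and Huda (1988). They proved that balanced designs are optimal when the components are estimated by unweighted squares of means. That method requires every cell to be filled and is generally inefficient for unbalanced data, so the comparison handicaps the competing designs. Other work compares selected incomplete designs (Gaylor 1960, Muse and Anderson 1978) or searches numerically (Loeza-Serrano and Donev 2014); see Khuri (2000) for a review. To our knowledge, the multifactor problem has remained open for efficient estimation. Two features make it difficult. The information about variance components is not concave in the allocation, so the symmetrization argument used for fixed effects (Kiefer 1975) fails. In addition, imbalance can increase the information about the error variance, which must be estimated along with the other components.

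In this article, we prove that equal replication is optimal against every allocation and every unbiased estimator whenever $(n-1)\gamma\ge\sigma^2$. The condition involves neither the number of factors, nor their numbers of levels, nor the other variance components. The conclusion holds for all linear combinations of the non-error components at once. We then show that the condition is sharp for fractional allocations and give nearly optimal designs for large crossed layouts in which it fails.

Section 2 sets out the model, and Section 3 states the main result. Sections 4–6 treat weak interactions, orthogonal arrays and multivariate outcomes. Section 7 gives numerical illustrations, and Section 8 discusses implications and limitations. All proofs are in the appendices.

## 2. Model Formulations

Consider a layout with $m$ cells. A design $d=(n_1,\ldots,n_m)$ assigns $n_c\ge0$ observations to cell $c$, with a fixed total $N=\sum_c n_c$. Write $n=N/m$, let $Z$ be the $N\times m$ incidence matrix, and put $D=Z'Z=\operatorname{diag}(n_c)$. The model is

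$$
y=Z(\mu+u)+e,\qquad u\sim\mathcal N(0,G),\qquad e\sim\mathcal N(0,\sigma^2I_N), \tag{1}
$$

with $u$ and $e$ independent and $\sigma^2>0$ unknown.

We describe the layout by its strata, as in Nelder (1965). The strata are indexed by a set $\mathcal F$ of fixed strata and a disjoint set $\mathcal R$ of random strata, and we assume the following.

1. The matrices $P_j$, $j\in\mathcal F\cup\mathcal R$, are orthogonal projections of ranks $f_j\ge1$ that sum to $I_m$. Every diagonal entry of $P_j$ equals $f_j/m$.
2. The mean $\mu$ is an unknown vector in the range of $\sum_{j\in\mathcal F}P_j$.
3. The matrix $G=\sum_jg_jP_j$ is linear in the vector $\theta$ of nonnegative variance components, and the linear map $\theta\mapsto(g_j)_{j\in\mathcal R}$ is invertible.

We define $\gamma=\min_jg_j$.

The main example is the complete crossed model with $K$ factors having $\ell_1,\ldots,\ell_K\ge2$ levels. Each nonempty $S\subseteq[K]=\{1,\ldots,K\}$ contributes $\ell_S=\prod_{i\in S}\ell_i$ independent effects of variance $\sigma_S^2$. The strata are indexed by $T\subseteq[K]$, with $\mathcal F=\{\emptyset\}$. The projection $P_T$ is a Kronecker product of centering matrices for $i\in T$ and averaging matrices for $i\notin T$, and

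$$
g_T=\sum_{S\supseteq T,\ S\ne\emptyset}\frac m{\ell_S}\sigma_S^2,\qquad f_T=\prod_{i\in T}(\ell_i-1).
$$

Thus $\gamma$ is the variance of the highest-order interaction. Nested and partly nested layouts with constant numbers of sublevels, with or without fixed factors, have the same Kronecker form. In each of them $\gamma$ is the variance of the cell-level effect.

For an integer $n\ge2$, let $d^*=(n,\ldots,n)$ be the balanced design. Its mean square $\mathrm{MS}_j$ for $j\in\mathcal R$ has $f_j$ degrees of freedom and expectation $\lambda_j=\sigma^2+ng_j$. Its error mean square $\mathrm{MS}_e$ has $\nu=N-m$ degrees of freedom. The ANOVA estimator $\hat\theta^*$ is defined by $\hat g_j=(\mathrm{MS}_j-\mathrm{MS}_e)/n$. The mean squares are independent scaled chi-square variables, so

$$
\operatorname{Var}\Big(\sum_{j\in\mathcal R}c_j\hat g_j\Big)=\frac2{n^2}\left\{\sum_{j\in\mathcal R}\frac{c_j^2\lambda_j^2}{f_j}+\frac{\sigma^4}\nu\Big(\sum_{j\in\mathcal R}c_j\Big)^2\right\}. \tag{2}
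$$

Throughout, an unbiased estimator is one that is unbiased at every parameter value and has finite variance at the value under consideration. The symbol $\succeq$ denotes the Loewner order.

## 3. Optimality of Equal Replication

Our main result is the following, with the proof in Appendix B.

**Theorem 1.** *Under Model (1), let $n=N/m\ge2$ be an integer. Let $d$ be any design with $N$ observations, and let $\hat\theta$ be any unbiased estimator of $\theta$ under $d$. At every parameter value with*

$$
(n-1)\gamma\ge\sigma^2, \tag{3}
$$

*we have*

$$
\operatorname{Cov}_d(\hat\theta)\succeq\operatorname{Cov}_{d^*}(\hat\theta^*).
$$

*If (3) is strict and $d\ne d^*$, the difference is positive definite.*

The balanced design therefore minimizes the variance of each component of $\theta$, and it is A-, D- and E-optimal for $\theta$. The competing estimator need not be quadratic or translation invariant. It may be tuned to the true parameter value, as MINQUE with correct prior weights is.

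Theorem 1 rests on a comparison of Fisher information. Let $V=\sigma^2I+ZGZ'$. For $A=\sum_ja_jP_j$ and real $t$, define

$$
Q_d(A,t)=\operatorname{tr}\big[\{V^{-1}(tI+ZAZ')\}^2\big].
$$

This is twice the information in the direction that changes $G$ by $A$ and $\sigma^2$ by $t$. We write $Q_*$ for $Q_{d^*}$.

**Proposition 1.** *Assume (3), and let $t_A$ minimize $Q_*(A,\cdot)$. Then every design $d$ with $N$ observations satisfies*

$$
Q_d(A,t_A)\le Q_*(A,t_A).
$$

*The inequality is strict if (3) is strict, $A\ne0$ and $d\ne d^*$.*

In particular, $\min_tQ_d(A,t)\le\min_tQ_*(A,t)$. Hence $d^*$ maximizes, in the Loewner order, the information matrix for $\theta$ after elimination of $\sigma^2$. The proof uses only the form $G=\sum_jg_jP_j$, so we may let $g_j\to\infty$ for $j\in\mathcal F$. This gives the same conclusion for restricted maximum likelihood (REML).

Formula (A.1) below extends $Q_d$ to nonnegative real $n_c$, as in approximate design theory. Proposition 1 and its proof remain valid for these fractional allocations.

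## 4. Designs for Weak Interactions

When (3) fails, it can pay to leave some cells empty and replicate the others more heavily. We consider the complete crossed model with all components positive. Let $\Omega$ be the diagonal matrix with entries

$$
\frac{2\sigma_S^4}{\ell_S}\quad(\emptyset\ne S\subsetneq[K]),\qquad\text{followed by}\qquad\frac{2\gamma(\gamma+4\sigma^2)}N.
$$

The next construction extends the disjoint rectangles of Gaylor (1960). Let $k\ge n\ge2$ be integers, with $k$ dividing every $\ell_i$. Split the levels of each factor into $k$ equal groups, labeled modulo $k$. This divides the layout into $k^K$ subarrays. Keep those whose labels sum to one of $1,\ldots,n$ modulo $k$, and take $k$ observations in each of their cells. The resulting design $d_k$ has $N=mn$ observations. Let $\tilde\theta_k$ be the average of the ANOVA estimators from the retained subarrays. The following result is proved in Appendix C.

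**Theorem 2.** *(a) For every design with $N$ observations and every unbiased estimator, $\operatorname{Cov}_d(\hat\theta)\succeq\Omega$.*

*(b) Fix the parameters, $n$ and $k$. As $\min_i\ell_i\to\infty$,*

$$
\Omega^{-1/2}\operatorname{Cov}_{d_k}(\tilde\theta_k)\,\Omega^{-1/2}\to\operatorname{diag}(1,\ldots,1,\varrho_k),\qquad
\varrho_k=1+\frac{\{(k-1)\gamma-\sigma^2\}^2}{(k-1)\gamma(\gamma+4\sigma^2)}.
$$

*(c) If $(n-1)\gamma<\sigma^2$, some integer $k\ge n$ has $\varrho_k<1.031$. If in addition $\sigma^2/\gamma$ is an integer, then $k=1+\sigma^2/\gamma$ gives $\varrho_k=1$.*

Theorem 2 also shows how far condition (3) could be relaxed. By (2), the normalized variance of $\hat\gamma$ under $d^*$ tends to $\varrho_n$. Now $\varrho_{n+1}<\varrho_n$ exactly when $\sqrt{n(n-1)}\,\gamma<\sigma^2$. Theorem 1 therefore becomes false if $n-1$ is replaced by any number larger than $\sqrt{n(n-1)}$.

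For fractional allocations, (3) cannot be relaxed at all. Suppose $(n-1)\gamma<\sigma^2$, and choose a rational $n'$ with $n<n'<1+\sigma^2/\gamma$. Use a fraction $n/n'$ of the levels of the first factor, with $n'$ observations per cell. This design is balanced on a smaller layout, so by (2) its normalized variance for $\gamma$ tends to $\varrho_{n'}<\varrho_n$.

## 5. Optimal Orthogonal Arrays

We next allow interactions to be absent, so that $N$ may be much smaller than $m$, and we include $\sigma^2$ among the parameters of interest. Let the only fixed stratum be $P_0=m^{-1}11'$. In addition to $P_0$ and the random strata, we permit strata on which $G$ is identically zero.

Call a design *orthogonal* if $PDP=nP$, where $P=P_0+\sum_{j\in\mathcal R}P_j$. For the random main effects model, every orthogonal array of strength two has this property. In this section $\nu=N-1-\sum_{j\in\mathcal R}f_j$, which we assume is positive. Appendix D proves the following counterpart of the fixed-effects optimality of orthogonal arrays (Cheng 1980).

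**Theorem 3.** *Suppose that $(\nu-f_j)\lambda_j\ge2\nu\sigma^2$ for every $j\in\mathcal R$. Then every orthogonal design with $N$ observations maximizes the determinant of the REML information matrix for $(\theta,\sigma^2)$ among all designs with $N$ observations on the layout.*

For example, take three random factors with $\ell\ge4$ levels each and $N=\ell^2$. A Latin square is then D-optimal whenever each of the three components is at least $\sigma^2(\ell-1)/\{\ell(\ell-3)\}$.

## 6. Multivariate Outcomes

Return to the setting of Section 2, with $p$ outcomes measured on each unit. The errors are independent $\mathcal N_p(0,\Sigma)$ vectors with $\Sigma$ positive definite. Each variance component becomes a $p\times p$ covariance matrix, and the cell effects have covariance $\sum_jP_j\otimes G_j$. We consider parameters of the form

$$
\phi=\sum_{j\in\mathcal R}\operatorname{tr}(c_jG_j),\qquad c_j=c_j',\qquad\sum_{j\in\mathcal R}c_j=0.
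$$

In crossed and nested models, these are the linear functions of the components above the cell level. The next result is proved in Appendix E.

**Theorem 4.** *Let $n=N/m$ be a positive integer, and suppose that $nG_j\succeq\Sigma$ for every $j$. Then the balanced design with its multivariate ANOVA estimator of $\phi$ has minimum variance among all designs with $N$ observations and all unbiased estimators.*

One instance is the bivariate cluster-by-period covariance for costs and effects, whose stratum decomposition is given by Wang et al. (2026, Appendix A.1). For pilot data with fixed period effects and no treatment term, equal cluster-period sizes are optimal for the cluster-level covariance matrix whenever $n$ times the cluster-period covariance matrix dominates $\Sigma$.

## 7. Numerical Illustrations

Consider a gauge study with 10 parts, 3 operators and 90 measurements. By Theorem 1, three measurements per cell are optimal whenever the interaction variance is at least half the error variance. Suppose the part, operator, interaction and error variances are 2, 1, 0.5 and 1. Formula (2) gives variances of approximately 1.162, 1.174 and 0.081 for the first three estimators. No other allocation or unbiased estimator can lower any of these variances.

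Table 1 concerns a large crossed layout with two observations per cell on average. The loss from equal replication grows quickly once (3) fails. At $\gamma/\sigma^2=0.1$, the balanced design has nearly three times the smallest attainable variance for $\gamma$.

**Table 1.** Limiting variance for $\gamma$ relative to the bound in Theorem 2(a), with $n=2$.

| $\gamma/\sigma^2$ | Balanced design, $\varrho_2$ | Best $k$ | Fraction of cells used | Design $d_k$, $\varrho_k$ |
|---|---|---|---|---|
| 1 | 1.000 | 2 | 1 | 1 |
| 0.5 | 1.111 | 3 | 2/3 | 1 |
| 0.25 | 1.529 | 5 | 2/5 | 1 |
| 0.1 | 2.976 | 11 | 2/11 | 1 |

## 8. Discussion

The classical one-way group size $1+\sigma^2/\gamma$ also governs multifactor layouts. When the budget allows at least that many observations per cell, equal replication is exactly optimal for all non-error components together. The investigator needs only a lower bound on $\gamma/\sigma^2$ to apply this result. When the budget is smaller and the crossed layout is large, the observations can be concentrated on disjoint subarrays with about that replication. This costs nothing asymptotically for the lower-order components.

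The results have several limitations. First, they assume normality and take the available numbers of levels as given. Second, the finite-sample comparisons concern unbiased estimators. For likelihood estimators we compare information matrices, not mean squared errors. Third, Theorem 1 cannot include $\sigma^2$, which is estimated better by placing all observations in one cell. Finally, for integer allocations we have not located the exact boundary within the interval $1/\sqrt{n(n-1)}\le\gamma/\sigma^2<1/(n-1)$.

## Appendix A. Information for Variance Components

In all proofs we fix the parameter value and rescale the data so that $\sigma^2=1$ at that value.

### A.1. An Information Inequality

The following bound uses second derivatives in the mean, in the manner of Bhattacharyya (1946). This leaves the coefficients $a_j$ on the fixed strata free.

**Lemma 1.** *If $\hat\phi$ is unbiased for $\phi=\sum_{j\in\mathcal R}c_jg_j$ under $d$, then for every $A=\sum_ja_jP_j$ and every $t$,*

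$$
\operatorname{Var}_d(\hat\phi)\,Q_d(A,t)\ge2\Big(\sum_{j\in\mathcal R}c_ja_j\Big)^2.
$$

*Proof.* The normal laws form an exponential family. Since $\hat\phi$ has finite variance, the Cauchy–Schwarz inequality makes it integrable under all nearby normal laws. Its expectation is therefore analytic near the given parameter value and may be differentiated under the integral sign. By analyticity, the identity $E\hat\phi=\phi$ holds in a full neighborhood of that value, even if some components of $\theta$ are zero.

The score for a covariance direction $\dot V$ is

$$
U(\dot V)=\tfrac12\big\{(y-Z\mu)'V^{-1}\dot VV^{-1}(y-Z\mu)-\operatorname{tr}(V^{-1}\dot V)\big\}.
$$

It is linear in $\dot V$ and has variance $\frac12\operatorname{tr}\{(V^{-1}\dot V)^2\}$. By assumption 3, we can write $A=G(\dot\theta)+\sum_{j\in\mathcal F}\kappa_jP_j$, where $g_j(\dot\theta)=a_j$ for $j\in\mathcal R$. Differentiating $E\hat\phi=\phi$ gives

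$$
\operatorname{Cov}\big\{\hat\phi,\,U(tI+ZG(\dot\theta)Z')\big\}=\sum_{j\in\mathcal R}c_ja_j.
$$

For $v$ in a fixed stratum, $2U(Zvv'Z')$ is the second derivative of the density with respect to $\mu$ in the direction $v$, divided by the density. It is uncorrelated with $\hat\phi$, because $E\hat\phi$ does not depend on $\mu$. Each fixed $P_j$ is a sum of such matrices $vv'$, so the displayed covariance is unchanged when $G(\dot\theta)$ is replaced by $A$. The Cauchy–Schwarz inequality completes the proof. ∎

### A.2. A Formula for the Information

Suppose $G$ is positive definite, and put

$$
M=G^{1/2}DG^{1/2},\qquad B=M(I+M)^{-1},\qquad C=G^{-1/2}AG^{-1/2}-tI.
$$

We have $tI+ZAZ'=tV+ZG^{1/2}CG^{1/2}Z'$ and $G^{1/2}Z'V^{-1}ZG^{1/2}=B$. Hence

$$
Q_d(A,t)=Nt^2+q(M),\qquad q(M)=2t\operatorname{tr}(BC)+\operatorname{tr}(BCBC). \tag{A.1}
$$

For the balanced design, $M$ equals $M_0=nG$ and $B$ equals $B_0=\sum_jx_jP_j$, where

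$$
w_j=\frac1{1+ng_j},\qquad x_j=1-w_j.
$$

Define $\tau_j=w_j(t+na_j)$ and $\delta_j=\tau_j-t$. Then $C=\sum_j(\delta_j/x_j)P_j$, and (A.1) becomes

$$
Q_*(A,t)=\nu t^2+\sum_jf_j\tau_j^2. \tag{A.2}
$$

**Lemma 2.** *Let $M$ and $M_0$ be positive semidefinite, and let $C$ be symmetric. Put $W_0=(I+M_0)^{-1}$, $B_0=I-W_0$ and $\Delta=B-B_0$. Then*

$$
\Delta=W_0(M-M_0)W_0-\Delta(I+M)\Delta, \tag{A.3}
$$

$$
q(M)-q(M_0)\le2\operatorname{tr}\{(tC+CB_0C)\Delta\}+\operatorname{tr}(C^2\Delta^2). \tag{A.4}
$$

*Proof.* With $W=(I+M)^{-1}$ we have $\Delta=W_0-W$. Therefore

$$
\Delta W^{-1}\Delta=W_0W^{-1}W_0-2W_0+W=W_0(M-M_0)W_0-\Delta,
$$

which is (A.3). For (A.4), substitute $B=B_0+\Delta$ in $q$. The quadratic term is $\operatorname{tr}(C\Delta C\Delta)$, which is at most $\operatorname{tr}\{C\Delta(C\Delta)'\}=\operatorname{tr}(C^2\Delta^2)$. ∎

## Appendix B. Optimality of Equal Replication

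Assume (3), so that $\gamma>0$. We measure the loss caused by imbalance in stratum $j$ by

$$
T_j=-\operatorname{tr}(P_j\Delta)/x_j.
$$

Since $P_j$ has constant diagonal, $\operatorname{tr}\{P_j(M-M_0)\}=g_j\operatorname{tr}\{P_j(D-nI)\}=0$. Thus (A.3) gives

$$
x_jT_j=\operatorname{tr}\{P_j\Delta(I+M)\Delta\}\ge\operatorname{tr}(P_j\Delta^2)\ge0. \tag{B.1}
$$

The main step is to show that these losses are spread across the strata evenly enough to outweigh any gain in information about $\sigma^2$. We use the notation

$$
w=\frac1{1+n\gamma},\qquad x=1-w,\qquad\pi_j=\frac{f_jw_j}{mw},\qquad\zeta=\sum_j\pi_j,
$$

$$
r_c=\frac{n_c\gamma}{1+n_c\gamma},\qquad s=\sum_c\frac{(r_c-x)^2}{x(1-r_c)}.
$$

Here $w_j\le w$, $x_j\ge x$ and $0<\zeta\le1$. Also $s\ge0$, with equality only for $d=d^*$.

### B.1. A Scalar Inequality

**Lemma 3.** *If a random variable $\rho$ takes finitely many values in $[0,1)$ and has positive mean, then*

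$$
\frac{\operatorname{Var}\rho}{E\rho}\le\frac1{x^2}E\,\frac{(\rho-x)^2}{1-\rho}.
$$

*Proof.* Let $\bar\rho=E\rho$. If $\bar\rho\ge x^2$, the claim follows from $\operatorname{Var}\rho\le E(\rho-x)^2$.

Suppose $\bar\rho<x^2$, and let $\tilde\rho=E\rho^2/\bar\rho<1$. The left side equals $\tilde\rho-\bar\rho$. We have the identity

$$
\frac{(\rho-x)^2}{1-\rho}=x^2-\rho+w^2\frac\rho{1-\rho}.
$$

Jensen's inequality under the size-biased law of $\rho$ gives $E\{\rho/(1-\rho)\}\ge\bar\rho/(1-\tilde\rho)$. The right side of the claim minus the left side is therefore at least

$$
(1-\tilde\rho)+\frac{w^2\bar\rho}{x^2(1-\tilde\rho)}-\frac{w(1+x)\bar\rho}{x^2}
\ \ge\ \frac{w\sqrt{\bar\rho}}x\left\{2-(1+x)\frac{\sqrt{\bar\rho}}x\right\}\ \ge\ 0.
$$

The first inequality applies the arithmetic–geometric mean inequality to the first two terms. The second uses $\sqrt{\bar\rho}<x<1$. ∎

### B.2. Distribution of the Loss Across Strata

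**Lemma 4.** *We have $T_j=s\pi_j+E_j$, where $E_j\ge0$ and $\sum_jE_j\le(1-\zeta)s/x^2$.*

*Proof.* Define the diagonal matrices $\varepsilon=D/n-I$ and $h=w\varepsilon(I+x\varepsilon)^{-1}$. Their entries satisfy

$$
h_c=\frac{r_c}x-1,\qquad1-r_c=\frac w{1+x\varepsilon_c},\qquad w\varepsilon_c-h_c=\frac{(r_c-x)^2}{x(1-r_c)}.
$$

Since $\operatorname{tr}\varepsilon=0$, it follows that $\operatorname{tr}h=-s$.

Let $L=I-W_0/w=\sum_j(1-w_j/w)P_j$. Its eigenvalues lie in $[0,1)$, and each of its diagonal entries equals $1-\zeta$. Put $H=L^{1/2}hL^{1/2}$. Because $h\succeq-I$, the matrix $I+H$ is positive definite.

From $W_0^{1/2}(I+M)W_0^{1/2}=I+B_0^{1/2}\varepsilon B_0^{1/2}$ we obtain

$$
\Delta=(W_0B_0)^{1/2}\,\varepsilon(I+B_0\varepsilon)^{-1}\,(W_0B_0)^{1/2}.
$$

Now $B_0=xI+wL$, so $I+B_0\varepsilon=(I+Lh)(I+x\varepsilon)$. Consequently,

$$
w\varepsilon(I+B_0\varepsilon)^{-1}=h(I+Lh)^{-1}=h-R,\qquad R=hL^{1/2}(I+H)^{-1}L^{1/2}h\succeq0.
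$$

Taking the trace against $P_j$ and using its constant diagonal gives

$$
T_j=s\pi_j+E_j,\qquad E_j=(w_j/w)\operatorname{tr}(P_jR)\ge0.
$$

Summing over $j$ yields

$$
\sum_jE_j=\operatorname{tr}\{(I-L)R\}=\operatorname{tr}\big\{(I+H)^{-1}(L^{1/2}h^2L^{1/2}-H^2)\big\}. \tag{B.2}
$$

Let $v_1,\ldots,v_m$ be orthonormal eigenvectors of $H$, with eigenvalues $\eta_i$. Put $p_{ic}=(L^{1/2}v_i)_c^2$. Then

$$
\sum_cp_{ic}=v_i'Lv_i<1,\qquad\sum_ip_{ic}=L_{cc}=1-\zeta.
$$

Let $\rho_i$ have the distribution that places mass $p_{ic}$ at $r_c$ for each $c$ and the remaining mass at $x$. By construction,

$$
E(\rho_i/x-1)=\eta_i,\qquad E(\rho_i/x-1)^2=v_i'L^{1/2}h^2L^{1/2}v_i.
$$

Evaluating (B.2) in this basis and applying Lemma 3, we find

$$
\sum_jE_j=\sum_i\frac{\operatorname{Var}\rho_i}{x\,E\rho_i}
\le\frac1{x^3}\sum_{i,c}p_{ic}\frac{(r_c-x)^2}{1-r_c}
=\frac{(1-\zeta)s}{x^2}.\qquad∎
$$

### B.3. Proof of Proposition 1

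Take $t=t_A$, and put

$$
b=2-\frac1x,\qquad\omega=\frac\nu{mw}=\frac{n-1}w,\qquad\beta=bx\omega.
$$

Direct calculation gives $\beta=1+n\{(n-1)\gamma-1\}$. Thus (3) says that $\beta\ge1$, and in particular $b>0$.

On stratum $j$, the matrix $tC+CB_0C$ has eigenvalue $\delta_j(\delta_j+t)/x_j$. Combining (A.4) with (B.1) and $x_j\ge x$ gives

$$
Q_*-Q_d\ge\sum_jT_j\Big\{2\delta_j(\delta_j+t)-\frac{\delta_j^2}{x_j}\Big\}\ge\sum_jT_j(b\delta_j^2+2t\delta_j). \tag{B.3}
$$

By (A.2), the minimizer $t_A$ is characterized by

$$
\nu t+\sum_jf_jw_j\tau_j=0, \tag{B.4}
$$

or equivalently by $\sum_j\pi_j\delta_j=-(\omega+\zeta)t$. The Cauchy–Schwarz inequality then gives $\sum_j\pi_j\delta_j^2\ge(\omega+\zeta)^2t^2/\zeta$. Hence

$$
\sum_j\pi_j(b\delta_j^2+2t\delta_j)\ge t^2\,\frac{\omega+\zeta}\zeta\cdot\frac{\beta-\zeta}x\ge t^2\,\frac{\omega(\beta-\zeta)}x=t^2\,\frac{\beta(\beta-\zeta)}{bx^2}.
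$$

For each $j$ we also have $b\delta_j^2+2t\delta_j\ge-t^2/b$. Inserting Lemma 4 into (B.3), we conclude that

$$
Q_*-Q_d\ge\frac{st^2}{bx^2}\big\{\beta(\beta-\zeta)-(1-\zeta)\big\}\ge0.
$$

For strictness, suppose $\beta>1$, $s>0$ and $A\ne0$. If $t\ne0$, the last bound is positive. If $t=0$, the numbers $\delta_j=nw_ja_j$ are not all zero, and (B.3) gives $Q_*-Q_d\ge bs\sum_j\pi_j\delta_j^2>0$. ∎

### B.4. Proof of Theorem 1

Every nonzero linear function of $\theta$ has the form $\phi=\sum_{j\in\mathcal R}c_jg_j$ with $c\ne0$. Let $\hat\phi$ be the same function of $\hat\theta$. Set $c_j=0$ on the fixed strata, and choose

$$
t=-\frac1\nu\sum_jc_j,\qquad a_j=\frac1n\Big(\frac{c_j\lambda_j^2}{f_j}-t\Big).
$$

Then $\tau_j=c_j\lambda_j/f_j$ and (B.4) holds, so $t=t_A$. By (A.2),

$$
Q_*=\sum_j\frac{c_j^2\lambda_j^2}{f_j}+\frac1\nu\Big(\sum_jc_j\Big)^2=n\sum_jc_ja_j>0.
$$

In particular $A\ne0$. Lemma 1 and Proposition 1 now give

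$$
\operatorname{Var}_d(\hat\phi)\ge\frac{2Q_*^2}{n^2Q_d}\ge\frac{2Q_*}{n^2}.
$$

By (2), the last expression is the variance of the balanced ANOVA estimator of $\phi$. The second inequality is strict if (3) is strict and $d\ne d^*$. ∎

## Appendix C. Designs for Weak Interactions

### C.1. Proof of Theorem 2(a)

Augment the data with all random effects indexed by proper subsets $S$ of $[K]$. An unbiased estimator remains unbiased in this larger experiment. Subtracting these effects from $y$ leaves a one-way model with $G=\gamma I$, independent of the effects. The effects indexed by $S$ carry information $\ell_S/(2\sigma_S^4)$ about $\sigma_S^2$.

In the one-way model take $A=I$ and $t=-1/(\gamma+4)$, so that $C$ is the scalar $1/\gamma-t$. Using (A.1) and $r_c=n_c\gamma(1-r_c)$,

$$
Q_d=\sum_cn_c\big\{t^2+\gamma(C-Cr_c)(2t+Cr_c)\big\}\le N\Big\{t^2+\frac\gamma4(C+2t)^2\Big\}=\frac N{\gamma(\gamma+4)}.
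$$

Given a vector $v$, move $\theta$ in the direction $\dot\theta=\Omega v$, and move $\sigma^2$ by $-\dot\gamma/(\gamma+4)$. By independence, the corresponding score has variance at most $v'\Omega v$. Its covariance with $v'\hat\theta$ equals $v'\Omega v$. Hence $\operatorname{Var}(v'\hat\theta)\ge v'\Omega v$. ∎

### C.2. Proof of Theorem 2(b)

Primes will denote quantities for one subarray. The estimators of $\gamma$ from different subarrays are independent, because each depends only on its own cell-level effects and errors. There are $N/(km')$ retained subarrays, and $f'_{[K]}/m'\to1$. By (2),

$$
N\operatorname{Var}(\tilde\gamma_k)\to2\Big(k\gamma^2+2\gamma+\frac1{k-1}\Big)=2\gamma(\gamma+4)\varrho_k.
$$

For a nonempty proper subset $S$, the ANOVA estimator from one subarray is

$$
\hat\sigma_S^2=\frac{\ell'_S}{km'}\sum_{T\supseteq S}(-1)^{|T\setminus S|}\mathrm{MS}'_T.
$$

The quantity $\ell'_S\lambda'_T/(km')$ tends to $\sigma_S^2$ for $T=S$ and to zero for $T\supsetneq S$. Also $f'_T/\ell'_T\to1$. Thus $\operatorname{Var}(\hat\sigma_S^2)=\{2\sigma_S^4+o(1)\}/\ell'_S$.

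Let $U'_S$ be the mean of the squares of the $S$-effects in that subarray. The score for $\sigma_S^2$ in the joint law of its effects and errors is $\ell'_S(U'_S-\sigma_S^2)/(2\sigma_S^4)$. Unbiasedness therefore gives

$$
\operatorname{Cov}(\hat\sigma_S^2,U'_S)=2\sigma_S^4/\ell'_S=\operatorname{Var}(U'_S),
$$

so $\operatorname{Var}(\hat\sigma_S^2-U'_S)=o(1/\ell_S)$.

Every $S$-effect occurs in exactly $nk^{K-|S|-1}$ retained subarrays. The average of the $U'_S$ is consequently the mean $U_S$ of all $\ell_S$ squared $S$-effects. The number of subarrays is fixed, so the $S$-coordinate of $\tilde\theta_k$ differs from $U_S$ by a term of variance $o(1/\ell_S)$. The variables $U_S$ have variances $2\sigma_S^4/\ell_S$ and are independent of one another and of $\tilde\gamma_k$. This proves the stated limit. ∎

### C.3. Proof of Theorem 2(c)

With $z=(k-1)\gamma$, we have $\varrho_k=1+(z+z^{-1}-2)/(\gamma+4)$, which equals one at $z=1$. In general, let $k\ge n$ be the smallest integer with $z\ge2^{-1/2}$. If $k=n$, then $z<1$. Otherwise $k\ge3$ and $z\le2(k-2)\gamma<\sqrt2$. In both cases,

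$$
\varrho_k\le1+\tfrac14\big(\sqrt2+2^{-1/2}-2\big)<1.031.\qquad∎
$$

## Appendix D. Proof of Theorem 3

The hypothesis is equivalent to $(2x_j-1)\nu\ge f_j$, and it implies $g_j>0$ for $j\in\mathcal R$. We work on the range of $\sum_{j\in\mathcal R}P_j$ and put $G_{\mathcal R}=\sum_{j\in\mathcal R}g_jP_j$.

Apply the derivation of (A.1) to $N-1$ orthonormal contrasts of $y$. Twice the REML information is then $Q_d=(N-1)t^2+q(M)$, where

$$
M=G_{\mathcal R}^{1/2}Z'(I-N^{-1}11')ZG_{\mathcal R}^{1/2}\preceq G_{\mathcal R}^{1/2}DG_{\mathcal R}^{1/2}.
$$

An orthogonal design has $M=M_0=nG_{\mathcal R}$, and its quadratic form is $Q_*=\nu t^2+\sum_{j\in\mathcal R}f_j\tau_j^2$. For any design, $\operatorname{tr}\{P_j(M-M_0)\}\le0$, so (A.3) gives $\operatorname{tr}(P_j\Delta)\le-\operatorname{tr}(P_j\Delta^2)$.

Choose the following $|\mathcal R|+1$ directions, which are orthonormal for $Q_*$. For each $j$, take $t=0$, $\tau_j=f_j^{-1/2}$ and all other $\tau_i=0$. For the last direction, take $t=\nu^{-1/2}$ and all $\tau_j=0$. Summing (A.4) over these directions gives

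$$
\begin{aligned}
\sum(Q_d-Q_*)&\le\sum_j\left\{\frac{2\operatorname{tr}(P_j\Delta)}{f_jx_j}+\Big(\frac1{f_j}+\frac1\nu\Big)\frac{\operatorname{tr}(P_j\Delta^2)}{x_j^2}\right\}\\
&\le-\sum_j\Big(\frac{2x_j-1}{f_j}-\frac1\nu\Big)\frac{\operatorname{tr}(P_j\Delta^2)}{x_j^2}\le0.
\end{aligned}
$$

The information matrices therefore satisfy $\operatorname{tr}(\mathcal I_*^{-1}\mathcal I_d)\le|\mathcal R|+1$. The arithmetic–geometric mean inequality for the eigenvalues of $\mathcal I_*^{-1}\mathcal I_d$ gives $\det\mathcal I_d\le\det\mathcal I_*$. ∎

## Appendix E. Proof of Theorem 4

After a linear transformation of the outcomes, we may assume $\Sigma=I$ at the given parameter value. Put $\Lambda_j=I+nG_j$, set $c_j=0$ on the fixed strata, and take

$$
t=0,\qquad A=\sum_jP_j\otimes A_j,\qquad A_j=\frac{\Lambda_jc_j\Lambda_j}{nf_j}.
$$

Formula (A.1) and the proof of Lemma 1 apply with $Z\otimes I_p$ in place of $Z$ and $\sum_j\operatorname{tr}(c_jA_j)$ in place of $\sum_jc_ja_j$. For the balanced design,

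$$
Q_*=\sum_j\frac{\operatorname{tr}\{(c_j\Lambda_j)^2\}}{f_j}=n\sum_j\operatorname{tr}(c_jA_j).
$$

Because $\sum_jc_j=0$, the ANOVA estimator of $\phi$ is $n^{-1}\sum_{j\in\mathcal R}\operatorname{tr}(c_j\mathrm{MS}_j)$. The matrices $f_j\mathrm{MS}_j$ are independent Wishart matrices with $f_j$ degrees of freedom and scale $\Lambda_j$, so this estimator has variance $2Q_*/n^2$. As in Appendix B.4, it remains to show that $Q_d\le Q_*$.

By Lemma 2,

$$
Q_d-Q_*\le2\operatorname{tr}\{CB_0C\,W_0(M-M_0)W_0\}-2\operatorname{tr}\{CB_0C\,\Delta(I+M)\Delta\}+\operatorname{tr}(C^2\Delta^2).
$$

The first term has the form $\operatorname{tr}[(\sum_jP_j\otimes X_j)\{(D-nI)\otimes I_p\}]$, which vanishes because each $P_j$ has constant diagonal. The hypothesis $nG_j\succeq I$ gives $B_0\succeq I/2$, and hence $2CB_0C\succeq C^2$. Together with $\Delta(I+M)\Delta\succeq\Delta^2$, this shows that the remaining two terms have a nonpositive sum. ∎
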